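# The optimal domain of the finite Hilbert transform for an arbitrary rearrangement invariant target

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $[T,X]$ be the largest ideal of integrable functions that the finite Hilbert transform $T$ maps into $X$. Curbera, Okada and Ricker proved that $[T,X]=X$ when $X$ is a rearrangement invariant (r.i.) Banach function space with non-trivial Boyd indices. We treat all r.i. targets, with no assumption on indices, norm or completeness. We determine the r.i. hull of $[T,X]$, give a necessary and sufficient condition for $[T,X]$ to be r.i., and identify it whenever it is. We also show that it need not be r.i. The main tool is a sharp pointwise lower bound for rearrangements of Hilbert transforms. Finally, we determine the r.i. spaces on which $T$ is Fredholm.

## 1. Introduction

Let $I=(-1,1)$ and $L^1=L^1(I)$. Functions on $I$ are complex valued and are extended by zero to $\mathbb R$. For $f\in L^1$ put
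$$Hf(x)=\frac1\pi\,\mathrm{p.v.}\!\int_{-1}^1\frac{f(y)}{y-x}\,dy\quad(x\in\mathbb R),\qquad Tf=Hf|_I .$$
We write $f^*$ for the decreasing rearrangement of $|f|$ on $(0,\infty)$, and $f^{**}(t)=t^{-1}\int_0^tf^*$.

A *symmetric ideal* is a linear space $X$ of measurable functions on $I$ such that $f\in X$ and $g^*\le f^*$ imply $g\in X$. An *r.i. Banach function space* is one in the sense of [1]; in particular, it has the Fatou property. For a function $\phi$ on $(0,2)$, "$\phi\in X$" means that $x\mapsto\phi(1+x)$ belongs to $X$, and $\|\phi\|_X$ is understood likewise. The *optimal domain* is
$$[T,X]=\{f\in L^1:\ Th\in X\text{ whenever }|h|\le|f|\}.$$

### Previous results

In this subsection $X$ is an r.i. Banach function space with Boyd indices $\underline\alpha_X\le\overline\alpha_X$.

* The main theorem of Curbera, Okada and Ricker [3, Theorems 4.7 and 5.3] states that $[T,X]=X$ if both indices lie in $(0,\frac12)$, if both lie in $(\frac12,1)$, or if $X=L^2$.
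* In [4] they extended this to all $X$ with $0<\underline\alpha_X\le\overline\alpha_X<1$. This is the best general result I know of; see the survey [7].
* In [6] they state the problem of identifying $[T,X]$ for a given r.i. space $X$, and prove that $[T,L^1]=L\log L$. They have also studied $T:L^\infty\to L_{\exp}$, and I claim no novelty for that special case.
* If only *r.i.* domains are admitted, optimal spaces for the Hilbert transform are governed by the Calderón operator [1, 8, 14]. The lower bounds behind those results begin by rearranging the function. They therefore give no necessary condition for membership of $[T,X]$.

### New results

For $f\in L^1$ and $t>0$ define
$$Sf(t)=f^{**}(t)+\int_t^\infty f^*(s)\,\frac{ds}{s},\qquad Wf(t)=f^{**}(t)+\sup_{s\ge t}f^*(s)\log\frac st .$$
The first is the Calderón operator applied to $f^*$. Both functions are nonincreasing, and $f^*\le Wf\le Sf$. Let
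$$f_d=2^{\lfloor\log_2|f|\rfloor}\qquad(f_d=0\text{ where }f=0)$$
be the dyadic rounding of $|f|$, so that $|f|/2\le f_d\le|f|$.

**Theorem 1.** *There are absolute constants $c,C>0$ such that the following hold for every $f\in L^1$.*

*(a) We have*
$$(Tf_d)^*(t)\ge c\,Wf(t),\qquad 0<t<1.$$
*There are also four measurable sets $A_1,\dots,A_4$, depending only on $f$, such that $\sum_{i=1}^4(T(f\chi_{A_i}))^*\ge c\,Wf$ on $(0,1)$.*

*(b) There is $g\ge0$ on $I$ with $g^*=f^*$ such that $(Th)^*\le C\,Wf$ on $(0,2)$ whenever $|h|\le g$.*

Thus the bound in (a) is optimal in every equimeasurability class. Now put
$$X_S=\{f\in L^1:Sf\in X\},\qquad X_W=\{f\in L^1:Wf\in X\}.$$

**Theorem 2.** *Let $X$ be any symmetric ideal and let $f\in L^1$.*

1. *$X_S\subseteq[T,X]\subseteq X_W\subseteq X$.*
2. *$f\in X_W$ if and only if some $g$ with $g^*=f^*$ lies in $[T,X]$. Also, $f\in X_S$ if and only if every such $g$ does.*
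3. *$[T,X]$ is rearrangement invariant if and only if $X_S=X_W$. In that case $[T,X]=X_S$, and $f\in[T,X]$ if and only if the single function $Tf_d$ lies in $X$.*

*These statements remain true if $[T,X]$ is replaced by the set of $f\in L^1$ with $T(f\chi_A)\in X$ for all measurable $A$.*

*If $X$ is an r.i. Banach function space, then $\|f\|_{[T,X]}=\sup_{|h|\le|f|}\|Th\|_X$ is a complete lattice norm on $[T,X]$ with the Fatou property. With absolute constants,*
$$c\|Wf\|_X\le\|Tf_d\|_X\le\|f\|_{[T,X]}\le C\|Sf\|_X. \tag{1}$$

The assertions involving only $S$ are classical. The new content is in those involving $W$.

Put $\ell(t)=\log(2e/t)$, and for $\beta\ge0$ let $E_\beta=\{g:\sup_{0<t<2}g^*(t)/\ell(t)^\beta<\infty\}$. Thus $E_0=L^\infty$, $E_1=L_{\exp}$, and $E_\beta=\exp L^{1/\beta}$ for $\beta>0$.

**Corollary 3.** *Let $X$ be a symmetric ideal.*

*(a) If $X\subseteq L^1$ and $T(X)\subseteq X$, then $[T,X]=X$. In general, $[T,X]\neq\{0\}$ if and only if $L_{\exp}\subseteq X$.*

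*(b) Suppose that $t\mapsto\int_t^2g^*(s)\,ds/s$ lies in $X$ for all $g\in X$. This holds for every r.i. Banach function space with $\underline\alpha_X>0$. Then*
$$[T,X]=\{f\in L^1:f^{**}\in X\}.$$
*For example, $[T,L(\log L)^\beta]=L(\log L)^{\beta+1}$ for all $\beta\ge0$.*

*(c) Suppose that $t\mapsto g^*(t^2/2)$ lies in $X$ for all $g\in X$. Then*
$$[T,X]=\{f\in L^1: f^{**}(t)+f^*(t)\log(2/t)\in X\}.$$
*For example, $[T,E_\beta]=E_{\beta-1}$ for all $\beta\ge1$.*

This contains the optimal domain theorems of [3, 4, 6]. In all these cases the optimal domain is r.i., but this is not true in general.

**Theorem 4.** *There is an r.i. Banach function space $X$ with $E_2\subseteq X\subseteq E_4$ such that $[T,X]$ is not rearrangement invariant. Thus $T$ extends continuously, with values in $X$, from its largest r.i. domain $X_S$ to a strictly larger Banach function space.*

The closing remark of [3] also leaves open when $T$ is Fredholm on $X$. We show that the index hypotheses of the inversion theorems in [3] are necessary. For related results under additional assumptions on $X$, see [5, 10].

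**Theorem 5.** *Let $X$ be an r.i. Banach function space with $0<\underline\alpha_X\le\overline\alpha_X<1$. The following are equivalent:*

1. *$T:X\to X$ is Fredholm;*
2. *$T(X)$ is closed in $X$;*
3. *$\frac12\notin[\underline\alpha_X,\overline\alpha_X]$.*

**Related ideas.** For characteristic functions, the distribution of the Hilbert transform is given by the Stein–Weiss formula [13]. Laeng's refinement [11] of it is used in [3, 4]. The effect of a gap in the range of a function on the exponential integrability of its conjugate was studied by Gissy, Miihkinen and Virtanen [9] and by Norrbo and Virtanen [12]. The latter use comparison with a harmonic function on a strip, as does Lemma 7 below. Here we need such an estimate uniformly, at all heights at once, and localized to $I$. The term $f^{**}$ is in the spirit of the converses to the $L\log L$ theorem due to M. Riesz and Stein.

## 2. Preliminaries

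Until Section 7, the letters $c,C$ denote positive absolute constants. We often use that $f^*(t)>\lambda$ if and only if $|\{|f|>\lambda\}|>t$.

Let $M$ be the uncentred maximal operator on $\mathbb R$. We use the classical estimates
$$(Hf)^*\le C\,Sf,\qquad (Mf)^*\ge c\,f^{**},\qquad |\{M\chi_E\ge\gamma\}|\le\frac{2|E|}{\gamma}. \tag{2}$$
The first two are [1, Theorems III.4.8 and III.3.8], and the third is the weak type inequality for $M$. The first contains Kolmogorov's inequality $(Hf)^*(t)\le C\|f\|_1/t$.

Let $0<\kappa\le1$. Then $f^*(\kappa t)\le f^{**}(\kappa t)\le\kappa^{-1}f^{**}(t)$, and for $s\ge\kappa t$,
$$f^*(s)\log\frac{s}{\kappa t}\le f^*(s)\log^+\frac st+f^*(\kappa t)\log\frac1\kappa .$$
Since $1+\log\kappa^{-1}\le\kappa^{-1}$, it follows that
$$Wf(\kappa t)\le\kappa^{-2}Wf(t). \tag{3}$$
Consequently, for finitely many functions $g_i$,
$$f^*(s)\le K\sum_i g_i^*(\kappa s)\ \text{ for all }s>0\quad\Longrightarrow\quad Wf\le K\kappa^{-2}\sum_iWg_i. \tag{4}$$

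For $z=x+i\eta$ in the upper half-plane $\mathbb C_+$, let $\omega_z$ be harmonic measure:
$$d\omega_z(y)=\frac1\pi\,\frac{\eta\,dy}{(y-x)^2+\eta^2}.$$
Its density is at least $1/(2\pi\eta)$ on $[x-\eta,x+\eta]$. For $u\ge0$ we have the standard bounds
$$\frac{Mu(x)}{2\pi}\le\sup_{\eta>0}\int u\,d\omega_{x+i\eta}\le Mu(x). \tag{5}$$

## 3. Proof of Theorem 1(a)

Let $0<\varepsilon<1/32$ be an absolute constant with $1/\varepsilon\in\mathbb N$. It will be fixed in Lemma 8. Call $h\in L^1$ *lacunary* if there are numbers $b_j\in[2^j,2^{j+1})$, $j\in\mathbb Z$, such that $h$ takes its values in
$$\{0\}\cup\bigcup_{j\in\mathbb Z}[b_j,\,b_j+\varepsilon2^j].$$
We shall prove that every lacunary $h$ satisfies
$$(Th)^*(t)\ge c\,Wh(t),\qquad 0<t<1. \tag{6}$$

Fix a nonzero lacunary $h$. For each $j$, choose $m_j\in\{\frac54 2^j,\frac74 2^j\}$ with $|m_j-b_j|\ge2^j/4$. Then $|m_j-b_i|\ge2^j/4$ for every $i$, and $|h-m_j|\ge(\frac14-\varepsilon)2^j$ on $\mathbb R$. Hence every $m$ in $\Gamma=\{m_j:j\in\mathbb Z\}$ satisfies
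$$|m-b_i|\ge m/7\ \text{ for all }i,\qquad |h-m|>m/8\ \text{ on }\mathbb R. \tag{7}$$
Since $m_{j+1}/m_j<3$, every interval $(a,3a)$ with $a>0$ meets $\Gamma$.

Consider the analytic function
$$F(z)=\frac1{\pi i}\int_{-1}^1\frac{h(y)}{y-z}\,dy,\qquad z\in\mathbb C_+ .$$
It satisfies
$$\operatorname{Re}F(z)=\int h\,d\omega_z>0,\qquad |F(x+i\eta)|\le\frac{\|h\|_1}{\pi\eta}. \tag{8}$$
For a.e. $x\in\mathbb R$ it has the vertical limit $F(x)=h(x)-iHh(x)$. Let $F^*$ be the decreasing rearrangement of this boundary function, and put
$$\Omega_\lambda=\{x\in\mathbb R:|F(x)|>\lambda\}.$$
We first bound $F^*$ from below. We then pass from $F$ on $\mathbb R$ to $Th$ on $I$.

### 3.1. A lower bound for $F^*$

**Lemma 6.** *For $z\in\mathbb C_+$ and $\lambda>0$,*
$$\omega_z(\mathbb R\setminus\Omega_\lambda)\le2\lambda/|F(z)|.$$
*In particular, $\omega_z(\Omega_\lambda)\ge\frac12$ if $|F(z)|\ge4\lambda$.*

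*Proof.* The function $G=\lambda/(\lambda+F)$ is bounded and analytic, with $\operatorname{Re}G\ge0$. Moreover, $\operatorname{Re}G\ge\frac12$ wherever $|F|\le\lambda$. Hence
$$\tfrac12\,\omega_z(\mathbb R\setminus\Omega_\lambda)\le\int\operatorname{Re}G\,d\omega_z=\operatorname{Re}G(z)\le\lambda/|F(z)|.\qquad\square$$

If $Mh(x)>8\pi\lambda$, then (5) and (8) give $|F(x+i\eta)|>4\lambda$ for some $\eta$. Lemma 6 and (5) then give $M\chi_{\Omega_\lambda}(x)\ge\frac12$. By (2), $|\{Mh>8\pi\lambda\}|\le4|\Omega_\lambda|$, and so
$$F^*(\tau)\ge\frac{(Mh)^*(4\tau)}{8\pi}\ge c\,h^{**}(4\tau),\qquad\tau>0. \tag{9}$$

**Lemma 7.** *For $m\in\Gamma$ and $\lambda>0$,*
$$|\Omega_\lambda|\ge\tfrac14\,e^{-16\pi\lambda/m}\,|\{h>m\}|.$$

*Proof.* Put $k=4\pi/m$, and define
$$R=\{u+iv:|u-m|<m/8,\ |v|<4\lambda\},\qquad V(u+iv)=\frac{\cos(k(u-m))\cosh(kv)}{2\cosh(4k\lambda)}.$$
The function $V$ is harmonic. It satisfies $0\le V\le\frac12$ on $\overline R$ and vanishes on the vertical sides of $R$. Let $D=\{z\in\mathbb C_+:F(z)\in R\}$, and set
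$$U(z)=\big(V(F(z))-\omega_z(\Omega_\lambda)\big)^+\ \text{ on }D,\qquad U=0\ \text{ on }\mathbb C_+\setminus D.$$

If $z\in\mathbb C_+\cap\partial D$, then $F(z)\in\partial R$. So either $V(F(z))=0$ or $|F(z)|\ge4\lambda$. In both cases $V(F(z))\le\omega_z(\Omega_\lambda)$, using Lemma 6 in the second. Thus $U$ is continuous. It is subharmonic in $D$, and the sub-mean value inequality is trivial at points where $U=0$. Hence $U$ is a bounded subharmonic function on $\mathbb C_+$.

By (7), for a.e. $x$ we have $U(x+i\eta)=0$ for all sufficiently small $\eta$. The maximum principle and dominated convergence give
$$U(z+i\eta)\le\int U(x+i\eta)\,d\omega_z(x)\longrightarrow0\qquad(\eta\downarrow0).$$
Therefore $U\equiv0$. It follows that
$$\omega_z(\Omega_\lambda)\ge\tfrac12e^{-4k\lambda}\quad\text{whenever }\operatorname{Re}F(z)=m.$$
Indeed, for $z\in D$ this follows from $U(z)=0$, and for $z\notin D$ it follows from Lemma 6.

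For a.e. $x$ with $h(x)>m$, continuity and (8) give $\eta>0$ with $\operatorname{Re}F(x+i\eta)=m$. Then $M\chi_{\Omega_\lambda}(x)\ge\frac12e^{-4k\lambda}$ by (5), and (2) finishes the proof. $\square$

Let $s>4\tau$ with $h^*(s)>0$. Choose $m\in\Gamma\cap(h^*(s)/3,h^*(s))$, so that $|\{h>m\}|>s$. Lemma 7 with $\lambda=\frac m{16\pi}\log\frac s{4\tau}$ gives $|\Omega_\lambda|>\tau$. Thus
$$F^*(\tau)\ge\frac1{48\pi}\,h^*(s)\log\frac s{4\tau}.$$
Together with (9), this proves
$$F^*(\tau)\ge c\,Wh(4\tau),\qquad\tau>0. \tag{10}$$

### 3.2. From $F$ to $Th$

**Lemma 8.** *If the absolute constant $\varepsilon$ is small enough, then for every $z\in\mathbb C_+$ with $|F(z)|=m\in\Gamma$,*
$$\omega_z(\{x\in\mathbb R:|Hh(x)|\le\varepsilon m\})\le1/100.$$

*Proof.* Let $B$ be the set in question. Put $K=1000$ and assume $4K\varepsilon<1$.

On $B\cap\{h\le m/K\}$ we have $|F|\le2m/K$. By Lemma 6, this set has $\omega_z$-measure at most $4/K$. Since $\int h\,d\omega_z\le m$, the set $\{h\ge Km\}$ has $\omega_z$-measure at most $1/K$.

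The rest of $B$ is covered by the sets
$$B_j=B\cap\{b_j\le h\le b_j+\varepsilon2^j\},\qquad \frac m{3K}<2^j<Km.$$
There are at most 22 of them. For such $j$ let $\Phi_j=(F-b_j)/(F+b_j)$. This function is analytic, with $|\Phi_j|\le1$. On $B_j$,
$$|\Phi_j|\le\frac{\varepsilon2^j+\varepsilon m}{b_j}\le4K\varepsilon .$$
On the other hand, (7) gives
$$|\Phi_j(z)|\ge\frac{|m-b_j|}{m+b_j}\ge\frac{|m-b_j|}{2m+|m-b_j|}\ge\frac1{15}.$$
Jensen's inequality $\log|\Phi_j(z)|\le\int\log|\Phi_j|\,d\omega_z$ now yields $\omega_z(B_j)\le\log15/\log\frac1{4K\varepsilon}$. Altogether,
$$\omega_z(B)\le\frac5K+\frac{22\log15}{\log(1/(4K\varepsilon))}.$$
This is at most $1/100$ for small $\varepsilon$. $\square$

From now on $\varepsilon$ is fixed.

**Lemma 9.** *For $0<t<1$, we have $(Th)^*(t)\ge\frac{\varepsilon}{36}F^*(12t)$.*

*Proof.* It suffices to show that, for every $\lambda>0$,
$$|\{x\in I:|Th(x)|>\varepsilon\lambda/36\}|\ge\min\{1,|\Omega_\lambda|/12\}. \tag{11}$$
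Choose $m\in\Gamma\cap(\lambda/6,\lambda/2)$.

*Case 1: $m\ge\|h\|_1/\pi$.* Let $E=\{x\in I:|Th(x)|>\varepsilon m\}$. We first prove the following.

$(*)$ If $x\in[-1,1]$ and $|F(x+i\eta_0)|>m$, then $|E\cap(x-\eta,x+\eta)|\ge\eta/2$ for some $\eta>\eta_0$.

By continuity and (8), there is $\eta\in(\eta_0,1]$ with $|F(x+i\eta)|=m$. The interval $J=I\cap(x-\eta,x+\eta)$ has length at least $\eta$. Lemma 8 gives $|J\setminus E|\le2\pi\eta/100<\eta/2$, which proves $(*)$.

By $(*)$, $M\chi_E\ge\frac14$ a.e. on $\Omega_\lambda\cap I$. Hence $|\Omega_\lambda\cap I|\le8|E|$.

Next, for $s>0$,
$$|F(1+s)|=\frac1\pi\int_I\frac{h(y)\,dy}{s+1-y}\le\frac1\pi\int_I\frac{s+(1-y)}{s^2+(1-y)^2}\,h(y)\,dy .$$
The right side equals $\operatorname{Re}F(1+is)+\operatorname{Im}F(1+is)$, which is at most $\sqrt2\,|F(1+is)|$. So $1+s\in\Omega_\lambda$ implies $|F(1+is)|>m$, and then $(*)$ gives $s\le2|E|$. Thus $|\Omega_\lambda\cap(1,\infty)|\le2|E|$. The same bound holds on $(-\infty,-1)$ by symmetry.

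Therefore $|\Omega_\lambda|\le12|E|$. Since $m>\lambda/6$, (11) follows.

*Case 2: $m<\|h\|_1/\pi$.* By (8),
$$|F(i)|\ge\frac{\|h\|_1}{2\pi},\qquad |F(6i)|\le\frac{\|h\|_1}{6\pi}.$$
Hence there are $\eta\in[1,6]$ and $m'\in\Gamma$ with $|F(i\eta)|=m'>\|h\|_1/(6\pi)>\lambda/36$. The density of $\omega_{i\eta}$ on $I$ is at least $6/(37\pi)>1/20$. By Lemma 8,
$$|\{x\in I:|Th(x)|\le\varepsilon m'\}|\le\tfrac15.$$
So the left side of (11) exceeds 1. $\square$

Lemma 9, (10) and (3) give $(Th)^*(t)\ge c\,Wh(48t)\ge c\,48^{-2}\,Wh(t)$ for $0<t<1$. This proves (6).

### 3.3. Conclusion

The function $f_d$ is lacunary, with $b_j=2^j$, and $Wf\le2Wf_d$. So (6) gives the first assertion of Theorem 1(a).

For the second, let $u_1,\dots,u_4$ be the positive and negative parts of $\operatorname{Re}f$ and $\operatorname{Im}f$. Fix $i$. For each $j$, divide $[2^j,2^{j+1})$ into $1/\varepsilon$ equal half-open intervals. Choose one of them, $\Delta_j$, with
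$$|\{u_i\in\Delta_j\}|\ge\varepsilon\,|\{2^j\le u_i<2^{j+1}\}|.$$
Put $A_i=\{u_i\in\bigcup_j\Delta_j\}$ and $h_i=u_i\chi_{A_i}$.

Then $h_i$ is lacunary, and $|\{h_i>\lambda/2\}|\ge\varepsilon|\{u_i>\lambda\}|$ for all $\lambda>0$. Hence $u_i^*(s)\le2h_i^*(\varepsilon s)$, and
$$f^*(s)\le\sum_iu_i^*(s/4)\le2\sum_ih_i^*(\varepsilon s/4).$$
By (4) and (6), $Wf\le C\sum_i(Th_i)^*$ on $(0,1)$.

Finally, since $u_i>0$ on $A_i$, the function $h_i$ is, up to sign, the real or imaginary part of $f\chi_{A_i}$. The kernel of $T$ is real, so $|Th_i|\le|T(f\chi_{A_i})|$. $\square$

## 4. Proof of Theorem 1(b)

We place the different levels of $f$ far apart, so that their logarithmic singularities cannot add up.

For $k\ge1$, let $L_k=(2^{-k},2^{1-k})$, and let $J_k$ be the concentric interval of length $4^{-k}$. Put $J_0=I\setminus\bigcup_{k\ge1}J_k$. Let $t_{-1}=2$ and $t_k=4^{-k}/3$ for $k\ge0$. Then
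$$|J_k|=t_{k-1}-t_k\le5t_k\qquad(k\ge0).$$
Choose $g\ge0$ so that $g|_{J_k}$ is equimeasurable with $f^*|_{(t_k,t_{k-1})}$ for each $k\ge0$. Then $g^*=f^*$, and $g\le a_k:=f^*(t_k)$ a.e. on $J_k$.

Let $|h|\le g$. Fix $n\ge1$ and put $\Lambda=Wf(t_n)$. Taking $s=t_k$ in the definition of $W$ gives
$$(n-k)\,a_k\le\Lambda,\qquad 0\le k<n. \tag{12}$$
Write $h=h'+\sum_{k=0}^{n-1}h_k$, where $h_k=h\chi_{J_k}$.

We have $\|h'\|_1\le\int_0^{4t_n}f^*\le4t_n\Lambda$. Kolmogorov's inequality gives $(Th')^*(t_n)\le C\Lambda$.

For $k<n$, (2) gives $(Th_k)^*(\tau)\le Ca_k\big(1+\log^+(5t_k/\tau)\big)$. Take $\tau=2^{k-n}t_n=8^{k-n}t_k$ and use (12). This yields
$$(Th_k)^*(2^{k-n}t_n)\le C\Lambda .$$
Hence, outside a set $N$ of measure at most $2t_n$, each of $|Th'|,|Th_0|,\dots,|Th_{n-1}|$ is at most $C\Lambda$.

If $1\le k<n$ and $x\notin L_k$, then $\operatorname{dist}(x,J_k)\ge2^{-k}/4$. Therefore
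$$|Th_k(x)|\le\frac4\pi\,2^{-k}a_k\le2^{1-k}\Lambda.$$
Each $x$ lies in at most one $L_k$. So $|Th|\le(3C+2)\Lambda$ outside $N$, which gives
$$(Th)^*(2t_n)\le(3C+2)\,Wf(t_n).$$

Given $0<t<2$, let $n\ge1$ be least with $2t_n\le t$. Then $t_n\ge t/24$, and (3) completes the proof. $\square$

## 5. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2.** We begin with an observation. Suppose that $\phi\ge0$ is nonincreasing on $(0,2)$ and $\phi\chi_{(0,1)}\in X$. Then $\phi\in X$, because $(\phi\chi_{(1,2)})^*\le(\phi\chi_{(0,1)})^*$. In the Banach case, $\|\phi\|_X\le2\|\phi\chi_{(0,1)}\|_X$.

Let $\mathcal D=\{f\in L^1:T(f\chi_A)\in X\text{ for all measurable }A\}$. Then
$$X_S\subseteq[T,X]\subseteq\mathcal D\subseteq X_W\subseteq X.$$
The first inclusion follows from (2), and the second is trivial. The third follows from Theorem 1(a) and the observation. The last holds because $f^*\le Wf$. This proves statement 1 for both $[T,X]$ and $\mathcal D$.

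If $f\in X_W$, the function $g$ of Theorem 1(b) belongs to $[T,X]$. Conversely, if $g\in\mathcal D$ and $g^*=f^*$, then $Wf=Wg\in X$.

If $f\in X_S$, then every $g$ with $g^*=f^*$ lies in $X_S\subseteq[T,X]$. Conversely, suppose that every such $g$ lies in $\mathcal D$. Take $g(x)=f^*(x)$ on $(0,1)$ and $g(x)=f^*(2+x)$ on $(-1,0)$. For $0<t<1$,
$$T(g\chi_{(0,1)})(-t)=\frac1\pi\int_0^1\frac{f^*(s)}{s+t}\,ds\ge\frac1{4\pi}\int_0^2\frac{f^*(s)}{\max(s,t)}\,ds=\frac{Sf(t)}{4\pi}.$$
Hence $Sf\in X$. This proves statement 2.

Statement 3 follows from statements 1 and 2, together with the fact that $Tf_d\in X$ implies $Wf\in X$ by Theorem 1(a).

Now let $X$ be an r.i. Banach function space. For $f\in[T,X]$, the map $\varphi\mapsto T(\varphi f)$ from $L^\infty$ to $X$ has closed graph, by Kolmogorov's inequality. Its operator norm is $\|f\|_{[T,X]}$, which is therefore a finite lattice seminorm. The inequalities (1) follow from Theorem 1(a) and (2). Since $Wf\ge\|f\|_1/2$ on $(0,2)$, this seminorm dominates a positive multiple of the $L^1$ norm.

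Suppose that $0\le f_n\uparrow f$ and $\sup_n\|f_n\|_{[T,X]}<\infty$. Then $f\in L^1$. For $|\varphi|\le1$ we have $T(\varphi f_n)\to T(\varphi f)$ in measure. The Fatou property of $X$ gives $T(\varphi f)\in X$ and $\|T(\varphi f)\|_X\le\sup_n\|f_n\|_{[T,X]}$. So $[T,X]$ has the Fatou property, and hence is complete. $\square$

**Proof of Corollary 3.** (a) The first assertion follows from $[T,X]\subseteq X$. For the second, note that $S\chi_I=W\chi_I=\ell$ on $(0,2)$. If $\ell\in X$, then $\chi_I\in X_S$. If $0\neq f\in X_W$, then (4) shows that $W\chi_I$ is at most a constant multiple of $Wf$, so $\ell\in X$.

(b) If $f\in X_W$, then $f^{**}\in X$. If $f^{**}\in X$, then $f\in X$, and the hypothesis gives $Sf\in X$. Now apply Theorem 2. That $\underline\alpha_X>0$ implies the hypothesis is Boyd's theorem ([2]; see also [1, Theorem III.5.15]).

The space $L(\log L)^\beta$ has norm $\int_0^2g^*\ell^\beta$, and both its Boyd indices equal 1. The example follows from the identity
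$$\int_0^2f^{**}\ell^\beta=\frac1{\beta+1}\int_0^2f^*\,(\ell^{\beta+1}-1).$$

(c) For $0<t<2$,
$$Sf(t)\le f^{**}(t)+f^*(t)\log(2/t)\le Wf(t^2/2).$$
For the second inequality, take $s=t$ in the supremum. By hypothesis, $Wf\in X$ implies that the right side is in $X$. Theorem 2 now gives the formula.

The space $E_\beta$ satisfies the hypothesis because $\ell(t^2/2)\le2\ell(t)$. For $\beta\ge1$, the middle expression above is $O(\ell^\beta)$ exactly when $f^*=O(\ell^{\beta-1})$. $\square$

## 6. Proof of Theorem 4

For $k\ge0$ let $N_k=2^{2^k}$, so that $N_{k+1}=N_k^2$, and let $\tau_k=2e^{-N_k}$. Define $X$ by the r.i. Banach function norm
$$\|g\|_X=\sup_{k\ge1}N_k^{-2}\,g^{**}(\tau_k).$$
Since $(\ell^2)^{**}\le C\ell^2$ and $\ell(\tau_k)=1+N_k$, we have $E_2\subseteq X$. For $\tau_k\le t\le\tau_{k-1}$,
$$g^*(t)\le N_k^2\|g\|_X=N_{k-1}^4\|g\|_X\le\ell(t)^4\|g\|_X .$$
Hence $X\subseteq E_4$.

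By Theorem 2, it remains to find $f\in X_W\setminus X_S$. Define
$$a(v)=4\quad(0<v\le2),\qquad a(v)=\frac{N_k^2}{N_k+1-v}\quad(N_{k-1}<v\le N_k,\ k\ge1).$$
Then $a(N_k)=N_k^2$ for $k\ge0$. On $(N_{k-1},N_k]$ the function $a$ increases and is at least $N_k=a(N_{k-1})$. So $a$ is nondecreasing.

We claim that, for $k\ge1$,
$$a(v)\le4(1+v)^2\quad(v>0),\qquad a(v)(N_k-v)\le N_k^2\quad(0<v\le N_k). \tag{13}$$
The first inequality is clear for $v\le2$. Let $N_{j-1}<v\le N_j$. If $v\ge N_j/2$, then $a(v)\le N_j^2\le4v^2$. Otherwise $a(v)\le2N_j\le2v^2$. The second inequality is clear for $v>N_{k-1}$, and it follows from $a(v)\le N_k$ for $v\le N_{k-1}$.

Choose $f$ with $f^*(2e^{-v})=a(v)$ for $v>0$. By (13), $f\in L^1$. For $u>0$,
$$Wf(2e^{-u})=\int_0^\infty a(u+\rho)e^{-\rho}\,d\rho+\sup_{0<v\le u}a(v)(u-v).$$
Let $u=N_k+r$ with $r\ge0$. Then (13) gives three bounds:

* The integral is at most $C(1+u)^2\le CN_k^2(1+r)^2$.
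* For $v\le N_k$, we have $a(v)(u-v)=a(v)(N_k-v)+a(v)r\le N_k^2(1+r)$.
* For $N_k<v\le u$, we have $a(v)(u-v)\le4(1+u)^2r$.

Thus $Wf(\tau_ke^{-r})\le CN_k^2(1+r)^3$, and
$$(Wf)^{**}(\tau_k)=\int_0^\infty Wf(\tau_ke^{-r})\,e^{-r}\,dr\le CN_k^2 .$$
So $f\in X_W$. On the other hand,
$$(Sf)^{**}(\tau_k)\ge Sf(\tau_k)\ge\int_{N_{k-1}}^{N_k}a(v)\,dv=N_k^2\log(N_k+1-N_{k-1}).$$
The logarithm tends to infinity, so $f\notin X_S$. $\square$

## 7. Proof of Theorem 5

In this section constants may depend on $X$. The implication $3\Rightarrow1$ is [3, Remark 3.4], and $1\Rightarrow2$ is trivial. We prove $2\Rightarrow3$.

Let $w(x)=\sqrt{1-x^2}$. We use the following facts from [3, Lemma 2.1 and Section 3]. The last two are Theorems 3.2 and 3.3 there, applied to $L^p$ spaces.

* $T$ is bounded on $X$, its kernel there is $X\cap\mathbb Cw^{-1}$, and $L^q\subseteq X$ for some $q<\infty$.
* For $g\in L^\infty$, the function $\widehat Tg=-w^{-1}T(wg)$ satisfies $T\widehat Tg=g$ and $\int_I\widehat Tg=0$.
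* For $g\in L^\infty$ with $\int_Ig/w=0$, the function $\check Tg=-wT(g/w)$ lies in every $L^q$ with $q<\infty$, and $T\check Tg=g$.

The sum $T+\widehat T$ was estimated from above in [6]. We estimate it, and $T+\check T$, from below. Since $w(x)-w(y)=(y^2-x^2)/(w(x)+w(y))$,
$$(T+\widehat T)g(x)=\frac1\pi\int_I\frac{(x+y)\,g(y)\,dy}{w(x)(w(x)+w(y))},$$
$$(T+\check T)g(x)=-\frac1\pi\int_I\frac{(x+y)\,g(y)\,dy}{w(y)(w(x)+w(y))}.$$

We also use Boyd's theorem ([2]; see also [1, Theorem III.5.15]) for the operators
$$P\phi(s)=s^{-1/2}\int_0^s\phi(r)\,r^{-1/2}dr,\qquad Q\phi(s)=s^{-1/2}\int_s^2\phi(r)\,r^{-1/2}dr$$
on $(0,2)$. It states that $P$ is bounded on $X$ if and only if $\overline\alpha_X<\frac12$, and that $Q$ is bounded on $X$ if and only if $\underline\alpha_X>\frac12$.

To prove that $P$ is bounded, it suffices to show $\|\chi_{(0,1/2)}P\phi\|_X\le C\|\phi\|_X$ for bounded $\phi\ge0$ with compact support in $(0,\frac12)$. Indeed, the Fatou property extends this to all $\phi\ge0$ on $(0,\frac12)$. Rescaling by the factor 4 then gives the estimate on $(0,2)$, because dilations are bounded on $X$. The same reduction applies to $Q$.

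Fix such a $\phi$, and assume that $T(X)$ is closed. We shall use $w(1-s)\le\sqrt{2s}$.

*Case 1: $1/w\in X$.* The hyperplane $\{f\in X:\int_If=0\}$ is a closed complement of the kernel. By the open mapping theorem, $T$ is bounded below on it.

Let $g(y)=\phi(1-y)$. The function $T(wg)$ lies in $L^q$ and is bounded near $\pm1$, so $\widehat Tg\in X$. Hence $\|\widehat Tg\|_X\le C\|g\|_X$, and so $\|(T+\widehat T)g\|_X\le C\|\phi\|_X$. For $0<s<\frac12$, the first kernel formula gives
$$(T+\widehat T)g(1-s)\ge\frac1\pi\int_s^{1/2}\frac{\phi(r)\,dr}{\sqrt{2s}\cdot2\sqrt{2r}}=\frac{Q\phi(s)}{4\pi}.$$
Thus $Q$ is bounded, and $\underline\alpha_X>\frac12$.

*Case 2: $1/w\notin X$.* Now $T$ is injective with closed range, so it is bounded below on $X$.

Let $g(y)=\operatorname{sgn}(y)\,\phi(1-|y|)$. This function is odd, so $\int_Ig/w=0$. Hence $\check Tg\in X$ and $\|(T+\check T)g\|_X\le C\|\phi\|_X$. For $x=1-s$ with $0<s<\frac12$, oddness and the second kernel formula give
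$$|(T+\check T)g(x)|=\frac2\pi\int_{1/2}^1\frac{y\,\phi(1-y)\,dy}{w(y)(w(x)+w(y))}\ge\frac1\pi\int_0^s\frac{\phi(r)\,dr}{\sqrt{2r}\cdot2\sqrt{2s}}=\frac{P\phi(s)}{4\pi}.$$
Thus $P$ is bounded, and $\overline\alpha_X<\frac12$. $\square$
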